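\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ob}[1]{\left(#1\right)}
\newcommand{\tf}{\Gamma_{\mathrm{tf}}}
\newcommand{\orient}[1]{\overrightarrow{#1}}
\newcommand{\KT}{\mathsf K_{\T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}

\title{The Ising Model and Matrix-Weighted Non-Backtracking Walks}
\author{Claude}
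\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The Ising partition function of a graph of genus $g$ is a linear
  combination of $4^{g}$ exponentials of sums over non-backtracking
  walks. This paper shows that if turns are weighted by matrices, then
  $n-1$ exponentials suffice for every graph with $n\geq 2$ vertices.
  Both bounds are optimal for matrices of unrestricted size, the first
  exactly and the second up to a constant factor. The proofs use
  polynomial interpolation and equivariant Bott periodicity.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

For a planar graph, the formula of Kac and Ward~\cite{KacWard1952} and
Sherman~\cite{Sherman1960} writes the Ising partition function as the
exponential of a sum over closed non-backtracking walks. The weight of
a walk is \emph{local}: it is a product of factors attached to its
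edges and turns. This is what makes the exponential a power of a
determinant. Loebl~\cite{Loebl2004}, Cimasoni~\cite{Cimasoni2010} and
Helmuth~\cite{Helmuth2014} extended the formula to graphs of genus $g$,
using $4^{g}$ exponentials. For a box in $\Z^{3}$ this number is
exponential in the volume.

Loebl and Masbaum~\cite{LoeblMasbaum2011} proved that $4^{g}$ terms are
necessary for every graph of genus $g$ when the terms are Pfaffians
that differ only by signs on the edges of the graph. Lower bounds for
the number of signed Pfaffians in the dimer model were recently
obtained by Junchaya, Miranda and Lucchesi~\cite{JML2026} and by Pant
and Singh~\cite{PantSingh2026}. These results do not address walks that
carry an internal state, such as a spinor or a record of their last few
steps. For such walks the factors attached to turns are matrices.

This paper determines how much matrices can gain in the worst case. On
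a graph with $n$ vertices they reduce the number of exponentials to
less than $n$, whatever the genus, and order $n$ is best possible. On
the other hand, they gain nothing on a sufficiently fine graph in a
fixed surface, even if their size may depend arbitrarily on the graph.

The construction is a version, for interacting cycles, of Ben-Or's
interpolation formula for the elementary symmetric polynomials
(see~\cite{NisanWigderson1996}). The lower bounds combine the
substitution method of algebraic complexity~\cite{BCS1997} with a
topological argument that is insensitive to the size of the matrices.
One case of that argument extends the classical fact that no choice of
signs turns the $3\times3$ determinant into the
permanent~\cite{Polya1913}. The idea of distinguishing these two
polynomials by the geometry of their zero sets goes back to von zur
Gathen~\cite{Gathen1987}.

\subsection{Statement of Results}
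\label{sec:results}

Let $G=(V,E)$ be a finite simple graph with Ising couplings $L_{e}$, and
put $K_{e}=\tanh L_{e}$. Up to an elementary factor the partition
function is
\begin{equation*}
  Z(G)=\sum_{H}\prod_{e\in H}K_{e},
\end{equation*}
where $H\subseteq E$ ranges over the even subgraphs, those in which all
degrees are even. We treat the $K_{e}$ as variables. The identities
below hold as formal power series, and numerically for small $K$.

A \emph{turn} at $y$ is a triple $(x,y,z)$ with $xy,yz\in E$ and $x\neq
z$. A closed walk $\gamma=(\gamma_{0},\dots,\gamma_{k}=\gamma_{0})$ with
$\abs{\gamma}=k\geq1$ steps is \emph{tail free} if every
$(\gamma_{i-1},\gamma_{i},\gamma_{i+1})$ is a turn, with indices read
modulo $k$. Write $\tf(G)$ for the set of these walks, and $K^{\gamma}$
for the product of the $K_{e}$ over the steps of $\gamma$.

\begin{definition}
  A \emph{local weight} $T$ of size $d$ assigns a complex $d\times d$
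  matrix $T(x,y,z)$ to each turn. It gives a tail free walk the weight
  \begin{equation*}
    w_{T}(\gamma)=K^{\gamma}\,\tr\prod_{i=1}^{\abs{\gamma}}
    T(\gamma_{i-1},\gamma_{i},\gamma_{i+1}).
  \end{equation*}
\end{definition}

The main theorem of~\cite{Helmuth2014}, in the local form given
by~\cite[Theorem~2.1]{Cimasoni2010}, states that if $G$ embeds in the
closed orientable surface of genus $g$, then there are local weights
$T_{\alpha}$ of size one with
\begin{equation}
  \label{eq:Known}
  Z(G)=\frac{1}{2^{g}}\sum_{\alpha=1}^{4^{g}}\pm
  \exp\ob{-\sum_{\gamma\in\tf(G)}\frac{w_{T_{\alpha}}(\gamma)}{2\abs{\gamma}}}.
\end{equation}
Our main result is a formula of the same shape that needs no embedding.

\begin{theorem}
  \label{thm:Main}
  Suppose that deleting $f$ vertices from $G$ leaves a forest. Then
  there are local weights $T_{1},\dots,T_{f+1}$ with rational entries
  such that
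  \begin{equation*}
    Z(G)=\sum_{j=1}^{f+1}(-1)^{j-1}\binom{f+1}{j}
    \exp\ob{-\sum_{\gamma\in\tf(G)}\frac{w_{T_{j}}(\gamma)}{2\abs{\gamma}}}.
  \end{equation*}
  In particular, $n-1$ terms suffice for every graph with $n\geq2$
  vertices.
\end{theorem}

For the lower bounds we also allow arbitrary constants in the exponents.
Let $\kappa(G)$ be the least $N$ for which
\begin{equation}
  \label{eq:Kappa}
  Z(G)=\sum_{j=1}^{N}b_{j}
  \exp\ob{-c_{j}\sum_{\gamma\in\tf(G)}\frac{w_{T_{j}}(\gamma)}{\abs{\gamma}}}
\end{equation}
for some $b_{j},c_{j}\in\C$ and some local weights $T_{j}$ of any sizes.

\begin{theorem}
  \label{thm:Packing}
  If $G$ has $k$ vertex disjoint non-planar subgraphs, then
  $\kappa(G)\geq k+1$. In particular, $\kappa(G)=1$ if and only if $G$
  is planar.
\end{theorem}

The complete graph on five vertices and the $3\times3\times3$ box are
not planar, so the two theorems give

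\begin{corollary}
  \label{cor:Linear}
  For the complete graph $K_{n}$ and the box
  $B_{L}=\{1,\dots,L\}^{3}\subset\Z^{3}$, with $n,L\geq2$,
  \begin{equation*}
    \lfloor n/5\rfloor<\kappa(K_{n})<n,\qquad
    \lfloor L/3\rfloor^{3}<\kappa(B_{L})<L^{3}.
  \end{equation*}
\end{corollary}

By Euler's formula, \eqref{eq:Known} has at least
$2^{(1/6-o(1))n^{2}}$ and $2^{(1/2-o(1))L^{3}}$ terms for these graphs.
In terms of the genus alone, however, no improvement is possible. The
\emph{face-width} of an embedded graph is the least number of times a
non-contractible closed curve meets it.

\begin{theorem}
  \label{thm:Genus}
  For each $g\geq1$ there is an $r$ such that $\kappa(G)=4^{g}$ for
  every graph $G$ embedded with face-width at least $r$ in the closed
  orientable surface of genus $g$.
\end{theorem}

Thus the maximum of $\kappa$ is exactly $4^{g}$ over graphs of genus $g$,
and lies between $n/5$ and $n$ over graphs with $n$ vertices. We do not
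determine the constant in the second statement. The matrices in
Theorem~\ref{thm:Main} are very large, and the theorem does not give a
fast algorithm for computing $Z(G)$.

\section{Proofs}
\label{sec:proofs}

\subsection{Outline of Proofs}

Theorem~\ref{thm:Main} needs only elementary algebra. The lower bounds
use a consequence of Bott periodicity concerning winding numbers, which
is stated in Appendix~\ref{sec:Bott}. The argument has four parts.
\begin{itemize}
\item Section~\ref{sec:Preliminaries} shows that the terms
  in~\eqref{eq:Kappa} may be taken to be polynomials, and that $\kappa$
  does not increase on passing to a minor.
\item Section~\ref{sec:Construction} proves Theorem~\ref{thm:Main}. The
  terms are built one vertex at a time, so that the $j$th term is the
  value at $j$ of a polynomial whose value at $0$ is $Z(G)$.
\item Section~\ref{sec:Nonplanar} shows that neither Kuratowski graph
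  has a one-term formula, and deduces Theorem~\ref{thm:Packing}.
\item Section~\ref{sec:Surfaces} expands the terms around a zero of high
  order. This replaces each matrix weight by a scalar weight on cycles.
  On the torus the scalar weights fall into four classes, and
  Theorem~\ref{thm:Genus} follows.
\end{itemize}

\subsection{Preliminaries}
\label{sec:Preliminaries}

A \emph{cycle} is a connected subgraph with all degrees equal to two. For
a subgraph $H$ and a polynomial $F$ in the edge variables, $F|_{H}$ is
obtained by setting $K_{e}=0$ for $e\notin E(H)$. For $U\subseteq V$ we
write $G[U]$ for the induced subgraph, and $F|_{U}=F|_{G[U]}$.

Given a local weight $T$, let $A_{T}(K)$ be the block matrix indexed by
oriented edges whose $(\orient{xy},\orient{yz})$ block is
$K_{xy}T(x,y,z)$ for each turn $(x,y,z)$, all other blocks being zero.
Expanding $\tr\log(I-A_{T})$ gives the standard identity
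\begin{equation}
  \label{eq:Det}
  \det(I-A_{T})=\exp\ob{-\sum_{\gamma\in\tf(G)}\frac{w_{T}(\gamma)}{\abs{\gamma}}}.
\end{equation}
Taking direct sums of local weights multiplies these determinants.

\begin{definition}
  A \emph{walk polynomial} on $G$ is a polynomial $F$ with $F(0)=1$ such
  that $F^{m}=\det(I-A_{T})$ for some integer $m\geq1$ and some local
  weight $T$.
\end{definition}

By~\eqref{eq:Det}, restrictions of walk polynomials are walk polynomials,
and
\begin{equation}
  \label{eq:Multiplicative}
  F|_{H_{1}\cup H_{2}}=F|_{H_{1}}\,F|_{H_{2}}
  \qquad\text{if $H_{1}$ and $H_{2}$ are vertex disjoint.}
\end{equation}
The polynomial $Z(G)$ also satisfies~\eqref{eq:Multiplicative}.

\begin{lemma}
  \label{lem:Polynomial}
  The number $\kappa(G)$ is the least number of walk polynomials whose
  span contains $Z(G)$.
\end{lemma}
\begin{proof}
  Every walk polynomial is an admissible term in~\eqref{eq:Kappa}.
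  Conversely, the exponentials in~\eqref{eq:Kappa} are
  $F_{j}=D_{j}^{c_{j}}$, where $D_{j}=\det(I-A_{T_{j}})$. Write
  $D_{j}=\prod_{k}p_{k}^{n_{jk}}$ with distinct irreducible polynomials
  $p_{k}$ satisfying $p_{k}(0)=1$. Analytic continuation around the
  hypersurface $p_{k}=0$ multiplies $F_{j}$ by $\exp(2\pi ic_{j}n_{jk})$
  and fixes $Z(G)$. Distinct joint eigenspaces of these operations are
  linearly independent. Hence we may discard every term for which some
  $c_{j}n_{jk}$ is not an integer.

  For each remaining nonconstant term $c_{j}$ is rational. If
  $c_{j}=a/m$ with $a,m$ positive integers, then $F_{j}$ is a polynomial
  and $F_{j}^{m}=D_{j}^{a}$, so it is a walk polynomial. If $c_{j}<0$,
  then $F_{j}$ is the reciprocal of a nonconstant polynomial. The total
  contribution of these last terms is a polynomial that tends to zero
  along generic rays, so it is zero.
\end{proof}

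\begin{lemma}
  \label{lem:Minor}
  If $H$ is a minor of $G$, then $\kappa(H)\leq\kappa(G)$.
\end{lemma}
\begin{proof}
  There is a subgraph $G'$ of $G$ consisting of disjoint trees, one for
  each vertex of $H$, and one connecting edge for each edge of $H$.
  Restrict to $G'$ and set the variables of the tree edges equal to $1$.
  This turns $Z(G)$ into $Z(H)$. Each turn of $H$ lifts to a unique
  non-backtracking walk across a tree, and this identifies the tail free
  walks of $H$ and $G'$ up to cyclic shifts. Give a turn of $H$ the
  product of the matrices along its lift. Then~\eqref{eq:Det} shows that
  the substitution takes walk polynomials to walk polynomials.
\end{proof}

\subsection{Construction of Short Formulas}
\label{sec:Construction}

\subsubsection{Walks Through a Common Vertex}

\begin{lemma}
  \label{lem:Splice}
  If a nonempty finite family of cycles, with repetitions allowed, has
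  connected union, then the product of their monomials is $K^{\gamma}$
  for a tail free walk $\gamma$.
\end{lemma}
\begin{proof}
  It suffices to merge two tail free walks $\gamma,\gamma'$ that start at
  the same vertex. Let their first and last edges be $e_{1}\neq e_{2}$
  and $e_{1}'\neq e_{2}'$. The concatenation $\gamma\gamma'$ is tail free
  unless $e_{2}=e_{1}'$ or $e_{2}'=e_{1}$. In either case $e_{1}\neq
  e_{1}'$ and $e_{2}\neq e_{2}'$, so $\gamma$ followed by the reversal of
  $\gamma'$ is tail free.
\end{proof}

\begin{lemma}
  \label{lem:Hub}
  Let $\psi=\sum_{k}a_{k}K^{\gamma^{k}}$ be a finite sum, where
  $a_{k}\in\Q$ and the $\gamma^{k}$ are tail free walks starting at a
  common vertex $v$. Then $(1+\psi)^{2}=\det(I-A_{T})$ for a local weight
  $T$ with rational entries.
\end{lemma}
\begin{proof}
  Assign distinct rational numbers $\theta_{x}$ to the neighbours $x$ of
  $v$. Let $\Omega$ be the list of the walks $\gamma^{k}$ and their
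  reversals. For $\omega\in\Omega$ let $\alpha_{\omega}$ and
  $\beta_{\omega}$ be the values of $\theta$ at the second and the
  penultimate vertex of $\omega$. These differ, as $\omega$ is tail
  free. Put $b_{\omega}=a_{k}/(\alpha_{\omega}-\beta_{\omega})$ if
  $\omega$ comes from $\gamma^{k}$.

  Index rows and columns by states $(\omega,i)$ with $1\leq
  i\leq\abs{\omega}$, and say that $(\omega,i)$ lies over the $i$th
  oriented edge of $\omega$. Give the transition
  $(\omega,i)\to(\omega,i+1)$ weight $1$, and the transition
  $(\omega,\abs{\omega})\to(\omega',1)$ weight
  $b_{\omega}(\beta_{\omega}-\alpha_{\omega'})$. The latter weight
  vanishes whenever the transition would backtrack. Let $T(x,y,z)$ record
  the transitions from states over $\orient{xy}$ to states over
  $\orient{yz}$.

  Eliminating the states with $i>1$ gives $\det(I-A_{T})=\det(I-B)$, where
  \begin{equation*}
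    B_{\omega\omega'}=b_{\omega}K^{\omega}
    \begin{pmatrix}\beta_{\omega}&-1\end{pmatrix}
    \begin{pmatrix}1\\ \alpha_{\omega'}\end{pmatrix}.
  \end{equation*}
  Since $\det(I-XY)=\det(I-YX)$,
  \begin{equation*}
    \det(I-B)=\det\ob{I_{2}-\sum_{\omega\in\Omega}b_{\omega}K^{\omega}
      \begin{pmatrix}\beta_{\omega}&-1\\
        \alpha_{\omega}\beta_{\omega}&-\alpha_{\omega}\end{pmatrix}}.
  \end{equation*}
  Reversal exchanges $\alpha_{\omega}$ with $\beta_{\omega}$ and changes
  the sign of $b_{\omega}$. So $\gamma^{k}$ and its reversal together
  contribute $-a_{k}K^{\gamma^{k}}I_{2}$ to the sum.
\end{proof}

\subsubsection{Interpolation}

For $U\subseteq V$ let $R_{U}$ be the $\Q$-algebra generated by the
monomials of the cycles of $G[U]$. It contains $Z(G[U])$, because an even
subgraph is an edge disjoint union of cycles. Let $I_{U}$ be the span of
the nonconstant monomials of $R_{U}$ whose edges form a connected graph
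with vertex set $U$. This is an ideal of $R_{U}$.

\begin{lemma}
  \label{lem:Interpolation}
  Let $d,N\geq1$, and let $Q\in R_{U}[t]$ have degree less than $d$ and
  satisfy $Q(1)=1$. For any $\eta_{0},\dots,\eta_{N}\in I_{U}$ there are
  $P\in R_{U}[t]$ of degree at most $d$ and $\psi_{2},\dots,\psi_{N}\in
  I_{U}$ such that
  \begin{equation*}
    P(0)=\eta_{0},\qquad P(1)=\eta_{1},\qquad
    P(j)-Q(j)\psi_{j}=\eta_{j}\quad(2\leq j\leq N).
  \end{equation*}
\end{lemma}
\begin{proof}
  The left-hand sides define an $R_{U}$-linear map
  $R_{U}^{d+1}\oplus R_{U}^{N-1}\to R_{U}^{N+1}$. Reduce it modulo a
  maximal ideal. The residue field has characteristic zero and $Q$
  remains nonzero, so at most $d-1$ of the $Q(j)$ vanish. The
  corresponding equations, together with the first two, prescribe at most
  $d+1$ values of $P$ and can be solved. The other equations can then be
  solved for the $\psi_{j}$. The map is thus onto modulo every maximal
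  ideal, and hence onto by Nakayama's lemma. Take a preimage of each
  standard basis vector, and form their linear combination with
  coefficients $\eta_{j}$. All its entries lie in $I_{U}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  Let $X=\{v_{1},\dots,v_{f}\}$ be a set whose deletion leaves a forest.
  Put $N=f+1$ and $V_{k}=(V\setminus X)\cup\{v_{1},\dots,v_{k}\}$. Fix
  $F_{0}=Z(G)$ and $F_{1}=1$. Call polynomials $F_{2},\dots,F_{N}$
  \emph{good on $U$} if there is a $P\in R_{U}[t]$ with
  \begin{equation*}
    \deg P\leq\abs{U\cap X},\qquad P(j)=F_{j}|_{U}\quad(0\leq j\leq N).
  \end{equation*}
  By induction on $k$ we construct $F_{2},\dots,F_{N}\in R_{V_{k}}$ that
  are good on every subset of $V_{k}$, and that are products of
  polynomials $1+\psi$ as in Lemma~\ref{lem:Hub}. For $k=0$ take
  $F_{j}=1$, as $G[V_{0}]$ has no cycles.

  Suppose the $F_{j}$ have been constructed for $k-1$, and let
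  $v=v_{k}$. Put $F_{0}'=F_{0}$, $F_{1}'=F_{1}$ and
  \begin{equation*}
    F_{j}'=F_{j}\Big(1+\sum_{v\in U\subseteq V_{k}}\psi_{j,U}\Big),
    \qquad\psi_{j,U}\in I_{U},\quad 2\leq j\leq N.
  \end{equation*}
  By Lemma~\ref{lem:Splice} the new factor has the required form for
  every choice of the $\psi_{j,U}$. In particular each $F_{j}'$
  satisfies~\eqref{eq:Multiplicative}. The $F_{j}'$ are good on the
  subsets of $V_{k-1}$, and trivially on $\{v\}$. Start with all
  $\psi_{j,U}$ equal to zero, and choose them in order of increasing
  $\abs{U}$. Since $\psi_{j,U}$ affects only the restrictions to
  supersets of $U$, later choices do not disturb earlier ones.

  Consider a set $U\ni v$ with $\abs{U}\geq2$, and let $d=\abs{U\cap
    X}$. The current $F_{j}'$ are good on all proper subsets of $U$. Let
  $\mu$ be a monomial of $R_{U}$ that is not in $I_{U}$. There is a
  partition of $U$ into nonempty sets $U_{1},U_{2}$ such that
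  $\mu=\mu_{1}\mu_{2}$ with $\mu_{i}\in R_{U_{i}}$.
  By~\eqref{eq:Multiplicative} the coefficient of $\mu$ in $F_{j}'$ is
  the product of the coefficients of $\mu_{1}$ and $\mu_{2}$. For $0\leq
  j\leq N$ it is therefore a polynomial in $j$ of degree at most
  $\abs{U_{1}\cap X}+\abs{U_{2}\cap X}=d$. Summing over $\mu$ gives
  $P_{0}\in R_{U}[t]$ of degree at most $d$ with
  \begin{equation*}
    \eta_{j}\equiv F_{j}'|_{U}-P_{0}(j)\in I_{U}\qquad(0\leq j\leq N).
  \end{equation*}

  Let $Q$ be the polynomial that shows the $F_{j}$ are good on
  $U\setminus\{v\}$. It has degree less than $d$, and $Q(1)=1$. For
  $j\geq2$ we have $F_{j}|_{U}=Q(j)$, because $F_{j}$ involves no edge at
  $v$. Take $P$ and $\psi_{j}$ from Lemma~\ref{lem:Interpolation}, and set
  $\psi_{j,U}=\psi_{j}$. This adds $Q(j)\psi_{j}$ to $F_{j}'|_{U}$ for
  $j\geq2$, after which $F_{j}'|_{U}=P_{0}(j)+P(j)$ for all $0\leq j\leq
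  N$. So the $F_{j}'$ are now good on $U$, and the induction is complete.

  At the end the $F_{j}$ are good on $V$. The $N$th finite difference of
  a polynomial of degree at most $f$ vanishes, so
  $\sum_{j=0}^{N}(-1)^{j}\binom{N}{j}F_{j}=0$. By Lemma~\ref{lem:Hub},
  $F_{j}=\det(I-A_{T_{j}})^{1/2}$ for $j\geq1$, with $T_{1}=0$.
  Equation~\eqref{eq:Det} gives the theorem.
\end{proof}

\begin{remark}
  Adding one edge, or one vertex with any set of neighbours, raises $f$
  by at most one. An external field can be represented by an extra
  vertex, so the Ising model in a field has a formula with $f+2$
  terms. Adding an edge $ab$ and differentiating in $K_{ab}$, as
  in~\cite{Helmuth2014}, gives a formula with $f+2$ terms for
  $Z(G)\langle\sigma_{a}\sigma_{b}\rangle$. Each of its terms is an
  exponential times a sum over non-backtracking walks between $a$ and $b$.
\end{remark}

\subsection{Non-Planar Graphs}
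\label{sec:Nonplanar}

From here on we use the index $\ind(y)$ and Theorem~\ref{thm:Bott} of
Appendix~\ref{sec:Bott}. That theorem requires a continuous symmetry,
which we create by discarding some of the turns.

\subsubsection{Gates}

At some vertices $x$ choose an incident edge $e_{x}$, the \emph{gate} at
$x$. A turn at such a vertex is \emph{forbidden} if it does not use the
gate. A monomial $\prod_{e}K_{e}^{n_{e}}$ is \emph{tight} if
\begin{equation*}
  \sigma_{x}\equiv\sum_{e\ni x,\ e\neq e_{x}}n_{e}-n_{e_{x}}
\end{equation*}
vanishes at every vertex $x$ with a gate. Let $F^{*}$ be the sum of the
tight terms of $F$.

\begin{lemma}
  \label{lem:Gates}
  If $F$ is a walk polynomial with $F^{m}=\det(I-A_{T})$, then
  $(F^{*})^{m}=\det(I-A_{T^{*}})$, where $T^{*}$ is zero on forbidden
  turns and equal to $T$ on the others.
\end{lemma}
\begin{proof}
  For the monomial of a tail free walk, $\sigma_{x}$ is twice the number
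  of forbidden turns the walk makes at $x$. On power series in which all
  monomials have all $\sigma_{x}\geq0$, taking the tight part is a ring
  homomorphism that commutes with $\exp$. Apply it to
  $F=\exp(-\sum_{\gamma}w_{T}(\gamma)/(m\abs{\gamma}))$.
\end{proof}

A \emph{network} is a graph with all degrees two or three, oriented so
that each vertex has an incoming and an outgoing edge. At a vertex of
degree three we take as gate the only incoming edge or the only outgoing
edge.

\begin{lemma}
  \label{lem:Network}
  Let $F$ be a walk polynomial on a network. There are an integer
  $m\geq1$, a space $W=\bigoplus_{u}W_{u}$ with one summand for each
  vertex, and linear maps $A_{uv}\colon W_{v}\to W_{u}$ such that
  \begin{equation*}
    (F^{*})^{m}=\det\Big(I-\sum_{u\to v}K_{uv}A_{uv}\Big).
  \end{equation*}
\end{lemma}
\begin{proof}
  A turn that is not forbidden uses one incoming and one outgoing edge.
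  Hence $A_{T^{*}}=A_{+}\oplus A_{-}$, where $A_{+}$ acts on the oriented
  edges that agree with the network and $A_{-}$ on the others. Let $W_{u}$
  be the sum of the blocks of the oriented edges with initial vertex $u$.
  Replacing $A_{-}$ by its transpose preserves the determinant and gives
  a matrix of the stated form.
\end{proof}

\subsubsection{The Kuratowski Graphs}

Both Kuratowski graphs lead to the polynomials
\begin{equation*}
  \Pi_{n}=1+\sum_{j=1}^{n}u_{j}v_{j}-u_{1}v_{1}u_{2}v_{2}.
\end{equation*}
For $\zeta$ in the unit sphere of $\C^{n}$ and $s$ on the circle
$\abs{s}=2$, put
\begin{equation}
  \label{eq:Sphere}
  u_{j}=\zeta_{j},\qquad v_{j}=-s\bar\zeta_{j}.
\end{equation}
Then $\Pi_{n}=1-s-cs^{2}$ with $c=\abs{\zeta_{1}\zeta_{2}}^{2}\leq1/4$.
This has one root in $(0,1]$ and, if $c>0$, another in $(-\infty,-4]$. So
for each $\zeta$, the function $\Pi_{n}$ is nonzero on the circle and
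has winding number one. If a product of circle groups multiplies each
$u_{j}$ by a character and $v_{j}$ by its inverse, then the
map~\eqref{eq:Sphere} is equivariant, with $\zeta_{j}$ transforming like
$u_{j}$.

Let $x_{ij}$, for distinct $i,j\in\{1,2,3\}$, be six variables, and put
\begin{equation*}
  \per(x)=1+x_{12}x_{21}+x_{13}x_{31}+x_{23}x_{32}
  +x_{12}x_{23}x_{31}+x_{13}x_{32}x_{21}.
\end{equation*}
Call a polynomial $P(x)$ \emph{tripartite} if $P^{m}=b\det M(x)$, where
$m\geq1$, $b\neq0$, and $M(x)$ is a block matrix on $W_{1}\oplus
W_{2}\oplus W_{3}$ with constant diagonal blocks and off-diagonal blocks
$x_{ij}A_{ij}$, the $A_{ij}$ being constant.

\begin{lemma}
  \label{lem:Permanent}
  The polynomial $\per$ is not a locally uniform limit of tripartite
  polynomials.
\end{lemma}
\begin{proof}
  Let $\T=U(1)^{3}$ act on $W_{i}$ by $t_{i}$ and on $x_{ij}$ by
  $t_{i}t_{j}^{-1}$, so that $M$ is equivariant. The invertible change of
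  variables
  \begin{equation*}
    (u_{1},v_{1})=(x_{13},x_{31}),\quad (u_{2},v_{2})=(x_{32},x_{23}),\quad
    (u_{3},v_{3})=(x_{12}+x_{13}x_{32},\ x_{21}+x_{23}x_{31})
  \end{equation*}
  is equivariant and turns $\per$ into $\Pi_{3}$. Suppose a tripartite
  $P$ is sufficiently close to $\per$ on the compact image
  of~\eqref{eq:Sphere}. Then $M$ is invertible there, and $\det M$ has
  winding number $m$ for each $\zeta$.

  When $\zeta$ is a standard basis vector, only one pair $x_{ij},x_{ji}$
  is nonzero, and all three pairs occur in this way. Let $k$ be the third
  index. The stabilizer of $\zeta$ is $\{t_{i}=t_{j}\}$, and $M$ is the
  direct sum of a block on $W_{i}\oplus W_{j}$ and a constant block on
  $W_{k}$. Thus $\ind(\zeta)$ is $m$ copies of the character $t_{i}$.

  By Theorem~\ref{thm:Bott}(a) these three indices are restrictions of
  one virtual representation of $\T$. Its determinant is a character
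  $t_{1}^{n_{1}}t_{2}^{n_{2}}t_{3}^{n_{3}}$. Restricting it to the
  stabilizers gives $n_{k}=0$ and $n_{i}+n_{j}=m$ for each choice of $k$,
  which is impossible.
\end{proof}

\begin{proposition}
  \label{prop:Kuratowski}
  If $G$ is not planar, then $Z(G)$ is not a walk polynomial.
\end{proposition}
\begin{proof}
  By Kuratowski's theorem and Lemmas~\ref{lem:Polynomial}
  and~\ref{lem:Minor} it suffices to treat $K_{3,3}$ and $K_{5}$.

  Label the two sides of $K_{3,3}$ by $a_{1},a_{2},a_{3}$ and
  $b_{1},b_{2},b_{3}$, and make it a network by orienting
  \begin{equation}
    \label{eq:K33}
    a_{i}\to b_{i},\qquad b_{i}\to a_{j}\quad(i\neq j).
  \end{equation}
  Put $K_{a_{i}b_{i}}=1$ and $K_{b_{i}a_{j}}=x_{ij}$. Then
  $Z^{*}=\per(x)$. If $Z$ were a walk polynomial, Lemma~\ref{lem:Network}
  with $W_{i}=W_{a_{i}}\oplus W_{b_{i}}$ would show that $\per$ is
  tripartite, contrary to Lemma~\ref{lem:Permanent}.

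  Now label the vertices of $K_{5}$ by $0,\dots,4$, and suppose
  $Z^{m}=\det(I-A_{T})$. Take the edge $12$ as the gate at $1$ and $2$,
  and the edge $34$ as the gate at $3$ and $4$. Put $K_{12}=K_{34}=1$ and
  $z_{i}=K_{0i}$. Listing the tight even subgraphs gives
  \begin{align*}
    Z^{*}={}&1+z_{1}z_{2}+z_{3}z_{4}+z_{1}z_{2}z_{3}z_{4}
    +K_{13}K_{24}+K_{14}K_{23}\\
    &+K_{13}z_{2}z_{4}+K_{24}z_{1}z_{3}+K_{14}z_{2}z_{3}+K_{23}z_{1}z_{4}.
  \end{align*}
  This is $\Pi_{4}$ in the coordinates
  \begin{align*}
    (u_{1},v_{1})&=(z_{1},z_{2}),&
    (u_{3},v_{3})&=(K_{13}+z_{1}z_{3},\ K_{24}+z_{2}z_{4}),\\
    (u_{2},v_{2})&=(z_{3},z_{4}),&
    (u_{4},v_{4})&=(K_{14}+z_{1}z_{4},\ K_{23}+z_{2}z_{3}).
  \end{align*}
  Let $\T=\{t\in U(1)^{5}:t_{0}=t_{1}t_{2}=t_{3}t_{4}=1\}$ act on $K_{xy}$
  by $t_{x}t_{y}$. Let it act on the block of $\orient{xy}$ by $t_{y}$ if
  $xy$ is a gate, and by $t_{x}$ otherwise. For each turn $(x,y,z)$ that
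  is not forbidden, the character of $\orient{xy}$ divided by that of
  $\orient{yz}$ is $t_{x}t_{y}$. Hence $M=I-A_{T^{*}}$ is equivariant. By
  Lemma~\ref{lem:Gates}, $\det M=\Pi_{4}^{m}$, so Theorem~\ref{thm:Bott}(a)
  applies to $M$ composed with~\eqref{eq:Sphere}. Let
  $\sum_{a,b}n_{ab}t_{1}^{a}t_{3}^{b}$ be the virtual representation it
  provides, and define the quadratic form
  \begin{equation*}
    q(\lambda,\mu)=\sum_{a,b}n_{ab}(a\lambda+b\mu)^{2}.
  \end{equation*}

  The stabilizers of the four standard basis vectors $\zeta$ are the
  circles $(t_{1},t_{3})=(\tau^{\lambda},\tau^{\mu})$, $\tau\in U(1)$,
  with
  \begin{equation*}
    (\lambda,\mu)=(0,1),\quad(1,0),\quad(1,-1),\quad(1,1).
  \end{equation*}
  At these points the edges of nonzero weight contain a single cycle,
  namely $012$, $034$, $1243$ and $1234$. On an isotypic component
  containing no oriented edge of that cycle, all powers of $A_{T^{*}}$
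  have trace zero, so $M$ has determinant one there. The stabilizer acts
  trivially on the oriented edges of the cycle in the first two cases,
  and by $\tau^{\pm1}$ in the last two. The total winding number is $m$.
  Therefore $q(0,1)=q(1,0)=0$ and $q(1,-1)=q(1,1)=m$. This contradicts the
  parallelogram law $q(1,1)+q(1,-1)=2q(1,0)+2q(0,1)$.
\end{proof}

\subsubsection{Disjoint Non-Planar Subgraphs}

A \emph{functional on $H$} is a linear functional on the polynomials in
the edge variables of $H$. We apply it to other polynomials by first
restricting them to $H$. Functionals $\ell_{1},\ell_{2}$ on vertex
disjoint subgraphs have a tensor product, which is a functional on the
union. If $F$ is a walk polynomial or $F=Z(G)$,
then~\eqref{eq:Multiplicative} gives
$(\ell_{1}\otimes\ell_{2})(F)=\ell_{1}(F)\ell_{2}(F)$.

If $F$ is a walk polynomial and $F|_{H}\neq Z(H)$, then these two
polynomials are linearly independent, since both have constant term $1$.
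Hence some functional on $H$ annihilates $F$ but not $Z(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:Packing}]
  Let $H_{1},\dots,H_{k}$ be the subgraphs, and suppose $Z(G)$ lies in
  the span of walk polynomials $F_{1},\dots,F_{k}$. By
  Proposition~\ref{prop:Kuratowski}, $F_{j}|_{H_{j}}\neq Z(H_{j})$. Choose
  a functional $\ell_{j}$ on $H_{j}$ that annihilates $F_{j}$ but not
  $Z(G)$. Then $\ell_{1}\otimes\dots\otimes\ell_{k}$ annihilates every
  $F_{j}$ but not $Z(G)$, a contradiction. Planar graphs have $\kappa=1$
  by~\eqref{eq:Known}.
\end{proof}

\subsection{Graphs on Surfaces}
\label{sec:Surfaces}

\subsubsection{From Matrix Weights to Cycle Weights}

Given a graph $H$, form $H^{\circ}$ by replacing each edge $e=uv$ with a
path $u,a_{e},b_{e},v$, and adding a new vertex $c_{e}$ adjacent to
$a_{e}$ and $b_{e}$. Let $\Delta_{e}$ be the triangle $a_{e}b_{e}c_{e}$. A
walk polynomial $F$ on $H^{\circ}$ is \emph{regular} on a subgraph
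$L\subseteq H$ if $F|_{\Delta_{e}}=Z(\Delta_{e})$ for all $e\in E(L)$.

Suppose $L$ is oriented as a network. Then so is $L^{\circ}$, with each
path oriented like its edge and each triangle oriented cyclically. Let
$F_{L}(x,\eps)$ be obtained from $(F|_{L^{\circ}})^{*}$ by putting
\begin{equation*}
  K_{ua_{e}}=x_{e},\qquad K_{b_{e}c_{e}}=\eps_{e}-1,
\end{equation*}
and setting all other variables equal to $1$. This substitution turns
$Z(\Delta_{e})$ into $\eps_{e}$.

\begin{definition}
  Let $C$ be a cycle of $H$, oriented cyclically, and let $F$ be any
  polynomial on $H^{\circ}$. The \emph{cycle weight} $\phi_{F}(C)$ is the
  coefficient of $\prod_{e\in C}x_{e}$ in $F_{C}(x,0)$.
\end{definition}

For either orientation of $C$ the gates of $C^{\circ}$ are the edges
$a_{e}b_{e}$, so the orientation does not matter. The map
$F\mapsto\phi_{F}(C)$ is a functional on $C^{\circ}$. Its value on
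$Z(H^{\circ})$ is $1$, since the only tight even subgraph of $C^{\circ}$
that contains all the edges $ua_{e}$ is the subdivided cycle $C$.

\begin{lemma}
  \label{lem:Leading}
  Let $L\subseteq H$ be a network without two vertex disjoint directed
  cycles, and let $F$ be a walk polynomial that is regular on $L$. Then,
  locally uniformly in $(x,\eps)$,
  \begin{equation}
    \label{eq:Leading}
    \lim_{\delta\to0}\delta^{-\abs{E(L)}}F_{L}(\delta x,\delta\eps)
    =\prod_{e\in E(L)}\eps_{e}
    +\sum_{C}\phi_{F}(C)\prod_{e\in C}x_{e}\prod_{e\in E(L)\setminus C}\eps_{e},
  \end{equation}
  where $C$ ranges over the directed cycles of $L$.
\end{lemma}
\begin{proof}
  Let $S\subseteq E(L)$, and set $x_{e}=0$ for $e\notin S$. A closed
  directed walk of nonzero weight that meets $\Delta_{e}$, with $e\notin
  S$, now stays in $\Delta_{e}$. By Lemma~\ref{lem:Gates},
  \eqref{eq:Det} and regularity, $F_{L}$ becomes $\prod_{e\notin
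    S}\eps_{e}$ times a polynomial in the variables of the edges of $S$.
  Consequently each monomial of $F_{L}$ contains $x_{e}$ or $\eps_{e}$ for
  every $e$. Its degree is at least $\abs{E(L)}$, with equality only for
  monomials $\prod_{e\in S}x_{e}\prod_{e\notin S}\eps_{e}$. The exponents
  of $x$ in any monomial of $F_{L}$ form a circulation on $L$, so here $S$
  is empty or a directed cycle $C$. By the same factorization the
  coefficient is $1$ in the first case and $\phi_{F}(C)$ in the second.
\end{proof}

A \emph{necklace} consists of two vertex disjoint cycles joined by two
vertex disjoint paths $g_{1},g_{2}$, which meet the cycles only at their
ends. These ends divide the first cycle into paths $p_{1},p_{2}$ and the
second into paths $r_{1},r_{2}$. Let $C_{ij}$ be the cycle formed by
$g_{1},p_{i},g_{2},r_{j}$.

\begin{lemma}
  \label{lem:Necklace}
  If a walk polynomial $F$ is regular on a necklace $L\subseteq H$, then
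  \begin{equation*}
    \phi_{F}(C_{11})\phi_{F}(C_{22})=\phi_{F}(C_{12})\phi_{F}(C_{21}).
  \end{equation*}
\end{lemma}
\begin{proof}
  Orient $L$ so that its directed cycles are the $C_{ij}$, traversed in
  the order $g_{1},p_{i},g_{2},r_{j}$. Choose one edge on each of the six
  paths. Write $\eps_{i}$ for the variable $\eps_{e}$ of the edge on
  $g_{i}$, and $x_{i}$ and $y_{j}$ for the variables $x_{e}$ of the edges
  on $p_{i}$ and $r_{j}$. Set all the other $x_{e}$ and $\eps_{e}$ equal
  to $1$. The limit~\eqref{eq:Leading} is then
  $\eps_{1}\eps_{2}+x^{\mathsf T}\Phi y$, where
  $\Phi_{ij}=\phi_{F}(C_{ij})$.

  Suppose that $\Phi$ is invertible. For $(h,x)$ in the unit sphere of
  $\R\oplus\C^{2}$ and $s$ on the circle $\abs{s-1}=1/2$, put
  \begin{equation*}
    \eps_{1}=s+h,\qquad\eps_{2}=s-h,\qquad y=-\Phi^{-1}\bar x.
  \end{equation*}
  The limit equals $s^{2}-1\neq0$. Multiply all the variables
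  $x_{e},\eps_{e}$ by a small fixed $\delta>0$. By compactness, the matrix
  $M$ that Lemma~\ref{lem:Network} gives for $L^{\circ}$ is then
  invertible for all $h,x,s$.

  Deleting the four edges of $L^{\circ}$ that carry $x_{i}$ and $y_{j}$
  leaves two components, one containing $g_{1}$ and the other $g_{2}$.
  Split $W=W_{1}\oplus W_{2}$ accordingly. Then $M$ is equivariant for
  $\T=U(1)$ acting by $t$ on $W_{1}$ and on $x\in\C^{2}$, and trivially on
  $W_{2}$. When $x=y=0$ the matrix $M$ is block diagonal, and closed
  directed walks of nonzero weight stay in single triangles. By
  regularity the determinant of the block on $W_{i}$ is a nonzero
  constant times $\eps_{i}^{m}$. Hence the index is $mt$ at the pole
  $h=-1$, and $m$ at the pole $h=1$. Theorem~\ref{thm:Bott}(b) says that
  $m(t-1)$ is divisible by $(1-t)^{2}$ in $\Z[t,t^{-1}]$, which is false.
\end{proof}

In the network~\eqref{eq:K33}, or a subdivision of it, let $C_{k}$ be the
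directed cycle that avoids $a_{k}$ and $b_{k}$. Let $D_{1},D_{2}$ be the
two directed cycles through all six of the $a_{i},b_{i}$.

\begin{lemma}
  \label{lem:Hexagons}
  If a walk polynomial $F$ is regular on a subdivision $L\subseteq H$ of
  $K_{3,3}$, and $\phi_{F}(D_{1})=\phi_{F}(D_{2})=1$, then
  $\phi_{F}(C_{1})\phi_{F}(C_{2})\phi_{F}(C_{3})\neq1$.
\end{lemma}
\begin{proof}
  Let $x_{ij}$ be the variable $x_{e}$ of one edge on the path from
  $b_{i}$ to $a_{j}$, and set all the other $x_{e}$ and $\eps_{e}$ equal
  to $1$. Deleting the six edges of $L^{\circ}$ that carry the $x_{ij}$
  leaves three components. So by Lemma~\ref{lem:Network} the polynomials
  on the left of~\eqref{eq:Leading} are tripartite. Suppose the product in
  the statement is $1$. Divide $x_{23},x_{31},x_{12}$ by
  $\phi_{F}(C_{1}),\phi_{F}(C_{2}),\phi_{F}(C_{3})$ respectively. The
  polynomials remain tripartite and their limit becomes $\per$, contrary
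  to Lemma~\ref{lem:Permanent}.
\end{proof}

\subsubsection{The Torus}

In this section all curves and homeomorphisms are piecewise linear. A
\emph{diagram} is a finite union of simple closed curves in the torus. A
graph \emph{represents} a diagram if it is obtained by placing finitely
many vertices on it, including all its branch points. A diagram contained
in another then corresponds to a subgraph.

\begin{lemma}
  \label{lem:Test}
  There is a diagram $\Theta$, containing simple closed curves
  $C_{1},C_{2},C_{3}$, with the following property. Let $H$ represent
  $\Theta$, and let $F$ be a walk polynomial on $H^{\circ}$ that is
  regular on $H$. If $\phi_{F}(C)=1$ for every cycle $C$ that bounds a
  disk, then $(\phi_{F}(C_{1}),\phi_{F}(C_{2}),\phi_{F}(C_{3}))$ belongs to
  \begin{equation*}
    \mathcal A=\{\alpha\in\{-1,1\}^{3}:\alpha_{1}\alpha_{2}\alpha_{3}=-1\}.
  \end{equation*}
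\end{lemma}
\begin{proof}
  Begin with the standard embedding of $K_{3,3}$ in the torus. Its three
  faces are bounded by the pairwise unions of the matchings
  $\{a_{i}b_{i+k}:i\in\Z_{3}\}$, $k\in\Z_{3}$. Two of these boundaries are
  $D_{1}$ and $D_{2}$. By Lemma~\ref{lem:Hexagons} it suffices to add
  finitely many necklaces that force $\phi_{F}(C_{k})^{2}=1$ for each $k$.
  Different necklaces may intersect one another.

  First let $p_{1}\cup p_{2}$ bound a closed disk, where $p_{1},p_{2}$ are
  arcs with the same ends, and let $r$ be an arc with these ends that is
  otherwise disjoint from the disk. Join two interior points of $r$, one
  close to each end, by an arc $r_{2}$ running alongside $p_{1}$ just
  outside the disk. Let $r_{1}$ be the part of $r$ between these points.
  We obtain a necklace in which $C_{i1}=p_{i}\cup r$, while $C_{12}$ and
  $C_{22}$ lie in a slightly larger disk and so bound disks. If this
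  necklace is included in $\Theta$, Lemma~\ref{lem:Necklace} gives
  \begin{equation}
    \label{eq:Move}
    \phi_{F}(p_{1}\cup r)=\phi_{F}(p_{2}\cup r).
  \end{equation}

  Now take $C_{k}$, a disjoint parallel copy of it, and two disjoint arcs
  across the annulus between them. This is a necklace. Label it so that
  $C_{k}=p_{1}\cup p_{2}$, and so that $C_{11}$ and $C_{22}$ bound the two
  disks into which the annulus is cut. Lemma~\ref{lem:Necklace} gives
  $\phi_{F}(C_{12})\phi_{F}(C_{21})=1$. The curve $C_{12}$ is obtained from
  $C_{k}$ by moving $p_{2}$ across the disk bounded by $C_{22}$.
  Likewise $C_{21}$ is obtained by moving $p_{1}$ across the disk bounded
  by $C_{11}$. After adding the necklaces for these two moves,
  \eqref{eq:Move} gives
  $\phi_{F}(C_{12})=\phi_{F}(C_{21})=\phi_{F}(C_{k})$.
\end{proof}

A term that violates the hypotheses of Lemma~\ref{lem:Test} can be
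annihilated using only edges in a disk. To leave room for this, define
diagrams $X_{N}$ recursively. Let $X_{0}=\emptyset$. For each of the
finitely many simple closed curves $C\subseteq\Theta$ that bound a disk,
let $X_{N-1}^{C}$ be an image of $X_{N-1}$ under a homeomorphism of the
torus, chosen to be disjoint from $C$ and to meet $\Theta$ in finitely
many points. Such an image exists, since a homeomorphism can take a small
disk disjoint from $X_{N-1}$ to the disk bounded by $C$, and the result
can be put in general position. Set
\begin{equation*}
  X_{N}=\Theta\cup\bigcup_{C}X_{N-1}^{C}.
\end{equation*}

\begin{proposition}
  \label{prop:Torus}
  Let $H$ represent $X_{N}$, and let $F_{1},\dots,F_{N}$ be walk
  polynomials on $H^{\circ}$. There are four functionals $\ell_{\alpha}$,
  $\alpha\in\mathcal A$, on $H^{\circ}$ such that none of them annihilates
  $Z(H^{\circ})$, and each $F_{j}$ is annihilated by at least three of
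  them.
\end{proposition}
\begin{proof}
  We use induction on $N$. For $N=0$ let each $\ell_{\alpha}$ take the
  constant term. Let $N\geq1$, and identify diagrams with the
  corresponding subgraphs of $H$.

  Suppose some $F_{j}$ violates the hypotheses of Lemma~\ref{lem:Test} on
  $\Theta$. If $\phi_{F_{j}}(C)\neq1$ for a cycle $C\subseteq\Theta$
  bounding a disk, put $Y=C^{\circ}$ and $L=X_{N-1}^{C}$. Otherwise
  $F_{j}$ differs from $Z$ on $\Delta_{e}$ for some edge $e$ of $\Theta$.
  In that case put $Y=\Delta_{e}$ and $L=X_{N-1}^{D_{1}}$, which does not
  contain $e$. In both cases $Y$ is vertex disjoint from $L^{\circ}$ and
  $F_{j}|_{Y}\neq Z(Y)$. Choose a functional $\ell$ on $Y$ that
  annihilates $F_{j}$ but not $Z(H^{\circ})$. The induction hypothesis,
  applied to the other $N-1$ polynomials, gives functionals
  $\ell_{\alpha}'$ on $L^{\circ}$. Take
  $\ell_{\alpha}=\ell\otimes\ell_{\alpha}'$.

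  If every $F_{j}$ satisfies the hypotheses of Lemma~\ref{lem:Test} on
  $\Theta$, put
  \begin{equation*}
    \ell_{\alpha}(F)=F(0)+\sum_{k=1}^{3}\alpha_{k}\phi_{F}(C_{k}).
  \end{equation*}
  The four vectors $(1,\alpha)$, $\alpha\in\mathcal A$, are mutually
  orthogonal. So by Lemma~\ref{lem:Test} each $F_{j}$ is annihilated by
  three of the $\ell_{\alpha}$. Finally
  $\ell_{\alpha}(Z(H^{\circ}))=1+\alpha_{1}+\alpha_{2}+\alpha_{3}=\pm2$.
\end{proof}

\subsubsection{General Surfaces}

We need the following theorem of Robertson and
Seymour~\cite{RobertsonSeymour1988}; see
also~\cite[Section~5.9]{MoharThomassen2001}. If a graph $G_{0}$ embeds in
a closed connected surface other than the sphere, then there is an $r$
such that every graph embedded in that surface with face-width at least
$r$ has $G_{0}$ as a minor.

\begin{proof}[Proof of Theorem~\ref{thm:Genus}]
  Let $N=4^{g}-1$, let $H$ represent $X_{N}$, and let $G_{0}$ be the
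  disjoint union of $g$ copies of $H^{\circ}$. As $H^{\circ}$ embeds in
  the torus, $G_{0}$ embeds in the orientable surface of genus $g$.

  Suppose $Z(G_{0})$ lies in the span of walk polynomials
  $F_{1},\dots,F_{N}$. Apply Proposition~\ref{prop:Torus} to their
  restrictions to each copy, and form the $4^{g}$ tensor products of one
  functional from each copy. None of these annihilates $Z(G_{0})$. Each
  $F_{j}$ is annihilated by all but at most one of them. Since
  $N<4^{g}$, one of them annihilates every $F_{j}$, a contradiction. Hence
  $\kappa(G_{0})\geq4^{g}$ by Lemma~\ref{lem:Polynomial}.

  Every graph $G$ of sufficiently large face-width has $G_{0}$ as a minor,
  so $\kappa(G)\geq4^{g}$ by Lemma~\ref{lem:Minor}. The reverse inequality
  is~\eqref{eq:Known}.
\end{proof}

\appendix
\section{Equivariant Winding Numbers}
\label{sec:Bott}

Let $\T$ be a product of circle groups, $W$ a finite dimensional complex
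representation of $\T$, and $S$ a compact $\T$-space. Let $\mathcal C$ be
a circle in $\C$, and let $M\colon S\times\mathcal C\to GL(W)$ be
continuous and \emph{equivariant}, meaning that
\begin{equation*}
  M(ty,s)=t\,M(y,s)\,t^{-1}\qquad(t\in\T).
\end{equation*}
For $y\in S$, decompose $W=\bigoplus_{\chi}W_{\chi}$ according to the
characters $\chi$ of the stabilizer $\T_{y}$. Each $M(y,s)$ preserves
these isotypic components. Let $n_{\chi}$ be the winding number about $0$
of $s\mapsto\det(M(y,s)|_{W_{\chi}})$. The \emph{index} of $M$ at $y$ is
\begin{equation*}
  \ind(y)=\sum_{\chi}n_{\chi}\,\chi.
\end{equation*}
It lies in the ring $R(\T_{y})$ of virtual representations, that is, of
integer combinations of characters.

We use equivariant K-theory $\KT$, with compact supports on noncompact
spaces. Let $\mathcal V$ be a unitary representation of $\T$ that is the
sum of characters $\chi_{1},\dots,\chi_{n}$. The equivariant periodicity
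theorem~\cite{Atiyah1968,Segal1968} gives, for each compact $\T$-space $X$,
a natural isomorphism $\KT^{*}(X)\to\KT^{*}(X\times\mathcal V)$. Its
composition with restriction to $X\times\{0\}$ is multiplication by
$\prod_{j}(1-\chi_{j})$, up to a unit. For a point, $\KT^{0}=R(\T)$ and
$\KT^{1}=0$. The following standard consequence is all that this paper
requires.

\begin{theorem}
  \label{thm:Bott}
  Let $M$ and $\mathcal V$ be as above.
  \begin{enumerate}
  \item[(a)] If $S$ is the unit sphere of $\mathcal V$, then there is an
    element of $R(\T)$ whose restriction to $\T_{y}$ is $\ind(y)$ for
    every $y\in S$.
  \item[(b)] If $S$ is the unit sphere of $\R\oplus\mathcal V$, where $\T$
    acts trivially on $\R$, then the difference of the indices at the
    poles $(\pm1,0)$ is divisible by $\prod_{j}(1-\chi_{j})$ in $R(\T)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\mathcal D$ be the disk bounded by $\mathcal C$. The triple
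  $(W,W,M)$ defines a class in
  \begin{equation*}
    \KT^{0}(S\times\mathcal D,S\times\mathcal C)
    \cong\KT^{0}(S\times\C)\cong\KT^{0}(S).
  \end{equation*}
  Call it $\xi$. Over a point $y$, and for the group $\T_{y}$, the triple
  is the sum of its isotypic parts. The class of each part is given by the
  winding number of its determinant. So, with a suitable choice of overall
  sign, $\xi$ restricts to $\ind(y)$.

  For (a), let $B$ be the unit ball of $\mathcal V$. The sequence
  $R(\T)=\KT^{0}(B)\to\KT^{0}(S)\to\KT^{1}(B,S)$ is exact, and the last
  group is $\KT^{1}(\mathcal V)=0$ by periodicity. Hence $\xi$ comes from
  $R(\T)$.

  For (b), identify $S$ with $\mathcal V\cup\{\infty\}$, the poles being
  $0$ and $\infty$. The class $\xi-\ind(\infty)$ vanishes at $\infty$, so
  it comes from $\KT^{0}(\mathcal V)$. By periodicity its restriction to
  $0$ is a multiple of $\prod_{j}(1-\chi_{j})$.
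\end{proof}

\end{document}
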